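\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bregman near neighbors without $\mu$:\\ Triangle inequalities of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known guarantees for \emph{approximate nearest neighbor} (ANN) search under Bregman divergences depend polynomially on a parameter, such as the $\mu$-defectiveness, that measures how far the divergence is from a metric. For the standard divergences between matrices and between Gaussians this parameter is infinite.

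We show that the triangle inequality is the first member of a hierarchy, and that every member of the hierarchy supports fast search. A Bregman divergence in fixed dimension that satisfies the inequality of \emph{order} $s$ admits $(1+\eps)$-ANN search with space $O(Sn^{\delta})$ and query time $O(n^{1+\delta}/S^{1/s})$, for all $n\le S\le n^s$ and $\delta>0$. The exponent does not depend on the dimension, and the bounds do not depend on the spread of the data. The main tool is a cutting lemma in which the order replaces the dimension.

We obtain exponent $s=k-1$ for the LogDet and von Neumann divergences on all positive definite $k\times k$ matrices, and $s=k$ for the Kullback--Leibler divergence on all Gaussians in $\R^k$. The previous $\mu$-free exponents were quadratic in $k$. For the divergence of any logarithmically homogeneous self-concordant barrier with parameter $\nu\ge2$ we obtain $s=\lfloor\nu\rfloor-1$. The same structures support approximate range reporting, and for that problem we prove that the matrix and Gaussian bounds are optimal on a pointer machine along the whole trade-off.
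\end{abstract}

\section{Introduction}

Many retrieval problems compare statistical models: covariance matrices, components of a Gaussian mixture, or quantum states. The natural measures of dissimilarity here are the LogDet, Kullback--Leibler and von Neumann divergences. They are Bregman divergences, and they violate the triangle inequality by unbounded factors.

Abdullah, Moeller and Venkatasubramanian~\cite{AMV} gave the first provable ANN algorithms for Bregman divergences. They require the divergence to decompose over coordinates, which excludes all three examples. Their query times also contain a factor $\mu^{O(d)}$, where $d$ is the dimension and $\mu$ is the constant in a relaxed triangle inequality. Their main open question is whether the dependence on $\mu$ can be avoided. Later work removed decomposability but kept a similar parameter~\cite{AAFM}. For the three examples, the only bounds we know of that are free of such a parameter come from \emph{exact} search, whose exponent grows with $d$.

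In this paper we replace the triangle inequality by a family of weaker inequalities. A nonnegative function $M$ on $X\times Y$ has \emph{order $s$} if there is a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:order}
\prod_{i=0}^{s+1}M(x_i,y_i)\ \le\ \Lambda\max_{\sigma\ne\mathrm{id}}\ \prod_{i=0}^{s+1}M(x_i,y_{\sigma(i)})
\end{equation}
for all $x_0,\dots,x_{s+1}\in X$ and $y_0,\dots,y_{s+1}\in Y$, where $\sigma$ ranges over permutations. Metrics and $\mu$-defective distances have order $1$. We prove that a Bregman divergence of order $s$ admits $(1+\eps)$-ANN search with
\begin{equation}\label{eq:tradeoff}
\text{space }O(Sn^\delta)\quad\text{and query time }O\bigl(n^{1+\delta}/S^{1/s}\bigr),\qquad n\le S\le n^s
\end{equation}
(Theorem~\ref{thm:main} and Corollary~\ref{cor:ann}). This is the trade-off of simplex range searching in $\R^s$, however large the fixed dimension $d$ is. The theorem holds for all nonnegative inner products, and it extends to sums and products of them. Table~\ref{tab} lists the main consequences. None of them restricts the domain or the condition numbers of the input.

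\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Divergence & Exact search & This paper\\\hline
LogDet, von Neumann ($k\times k$ real symmetric) & $\lceil k(k+1)/4\rceil$ & $k-1$\\
LogDet, von Neumann ($k\times k$ Hermitian) & $\lceil k^2/2\rceil$ & $k-1$\\
Kullback--Leibler between Gaussians in $\R^k$ & $\lceil k(k+3)/4\rceil$ & $k$\\
Barrier with parameter $\nu$ on a cone in $\R^d$ & $\lceil d/2\rceil$ & $\lfloor\nu\rfloor-1$
\end{tabular}
\caption{The exponent $s$ in \eqref{eq:tradeoff}, for $k,\nu\ge2$.}\label{tab}
\end{table}

The first three rows are optimal for approximate range reporting on a pointer machine, for every constant approximation factor (Theorem~\ref{thm:lower}). So for these divergences $\mu$ can be removed, and we determine the price of removing it. For $3\times3$ matrices and near-linear space, the price is a query time of about $\sqrt n$. For returning a single neighbor our evidence of optimality is conditional: we give a reduction from hyperplane emptiness queries.

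\subsection{Overview of Techniques}

\paragraph{Similar queries.}
After lifting, a query is a positive linear function on the data. In a metric space, all queries in a small ball see nearly the same distances to most points. Without a bound on the spread, we cannot cover all queries by few such balls. We instead call two queries \emph{similar} if their ratio takes only a constant number of values, up to a factor $2$. These values may be arbitrarily far apart. All queries similar to a given one can still be served by a single partition of the data into $O(1)$ groups.

\paragraph{Walls.}
The main step shows that on $t$ points there are only about $t^s$ classes of similar queries. Suppose two queries are similar on a sample but not on the whole set. Then we can scale them so that they agree at some point $p$ and differ greatly at every sample point. We say that their sum lies on the \emph{wall} of $p$. It turns out that each wall has order $s-1$ on the sample. There are $t$ walls, so the count follows by induction, much as it does for the cells of a hyperplane arrangement.

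\paragraph{A generic algorithm.}
With $\eps$-nets the count becomes a cutting lemma. Inequality~\eqref{eq:order} is symmetric in points and queries, so the lemma also applies with their roles exchanged, and this gives a partition theorem. Together they yield~\eqref{eq:tradeoff}. Finally, we build the divergences of Table~\ref{tab} from pieces of small order.

\section{Related Work}

Exact Bregman search in $\R^d$ is vertical ray shooting in a polyhedron in $\R^{d+1}$~\cite{BNN}. This gives~\eqref{eq:tradeoff} with $s=\lceil d/2\rceil$~\cite{AM}. For approximate search, Abdelkader, Arya, da Fonseca and Mount~\cite{AAFM} achieve logarithmic query time for $\tau$-admissible divergences, with a factor $\tau^d$ in the space. Har-Peled and Kumar~\cite{HK} treat general distance functions under growth conditions. The tree structures of Cayton~\cite{Cay} and of Pham and Wagner~\cite{PW} are practical, but have no sublinear worst-case guarantee. Abdullah and Venkatasubramanian~\cite{AV} prove lower bounds in terms of asymmetry when the dimension is high. Trade-offs governed by a parameter smaller than the dimension also arise for Euclidean queries that are $k$-flats~\cite{MNSS}.

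With $\Lambda=1$, inequality~\eqref{eq:order} says that $\log M$ has \emph{tropical rank} at most $s+1$ in the sense of Develin, Santos and Sturmfels~\cite{DSS}. Our covering bound is a coarse relative of bounds on the number of cells of a tropical linear space~\cite{Spe}. From the covering bound to the data structure we follow the classical route of random sampling~\cite{Cla,HW}, reweighting~\cite{CW} and multilevel partition trees~\cite{Mat92}. Our bound on the order of a cone adapts the standard lower bound on barrier parameters~\cite{NN}. Barrier parameters have recently played a similar role in sparsification; see~\cite{Fri} and its references. Our lower bound adapts the volume argument of Chazelle and Rosenberg~\cite{CR}, and encodes hyperplanes by squared linear forms as Erickson does~\cite{Eri}.

\section{Definitions}

Given $n$ points $P\subset X$ and a query $y\in Y$, a \emph{$(1+\eps)$-ANN} is a point $p\in P$ with $M(p,y)\le(1+\eps)\min_{x\in P}M(x,y)$. A \emph{$c$-approximate range reporting} query $(y,\rho)$ must report every point with $M(x,y)\le\rho$, and no point with $M(x,y)>c\rho$.

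\begin{defn}[Kernel]
A function $M:X\times Y\to[0,\infty)$ is a \emph{kernel of dimension $m$} if $M(x,y)=\ip{\hat x}{\hat y}$ for some maps $x\mapsto\hat x$ and $y\mapsto\hat y$ into $\R^m$.
\end{defn}

When working with a kernel we identify a point with its vector, and a query with the linear function that it defines. The order of a function was defined in~\eqref{eq:order}, for integers $s\ge0$.

\paragraph{Bregman divergences.}
For a differentiable, strictly convex $\phi$ on a domain in $\R^d$, let
\[
D_\phi(p,q)=\phi(p)-\phi(q)-\ip{\nabla\phi(q)}{p-q}.
\]
This is a kernel of dimension $d+2$, with $\hat p=(\phi(p),p,1)$. We put the data point first. The upper bounds hold equally with the arguments exchanged.

A \emph{spectral} divergence on $k\times k$ Hermitian matrices has $\phi(A)=\operatorname{tr}\psi(A)$ for a scalar function $\psi$. The choices $\psi(\xi)=-\ln\xi$ and $\psi(\xi)=\xi\ln\xi-\xi$ give the LogDet and von Neumann divergences. If $A$ and $B$ have orthonormal eigenvectors $u_i$ and $v_j$, with eigenvalues $\xi_i$ and $\zeta_j$, then expanding the traces gives (see~\cite{KSD})
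\begin{equation}\label{eq:spectral}
D_\phi(A,B)=\sum_{i,j}|\ip{u_i}{v_j}|^2\,D_\psi(\xi_i,\zeta_j).
\end{equation}
A \emph{$\nu$-barrier} is a logarithmically homogeneous self-concordant barrier with parameter $\nu$ on a proper convex cone~\cite{NN}. For example, $-\ln\det$ is a $k$-barrier. Appendix~\ref{app} lists the properties that we use.

\paragraph{The computation model.}
We use the real RAM. The vector $\hat y$ of a query, and the eigendecomposition of a query matrix, are available in constant time. Hidden constants depend only on $m,s,\Lambda,\eps$ and $\delta$. In Table~\ref{tab} they therefore depend only on the dimension, $\nu$, $\eps$ and $\delta$. We assume $\eps\le1/3$.

\section{Properties of the Order}

Inequality~\eqref{eq:order} is preserved by restriction, by exchanging $X$ and $Y$, and by scaling rows and columns by positive numbers. Taking a positive power of $M$, or changing its values by bounded factors, affects only $\Lambda$. Order $s$ implies order $s+1$.

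\begin{lemma}\label{lem:rank}
If $N$ is a real or complex matrix of rank at most $k$, then $|N|$ has order $k-1$, with $\Lambda=(k+1)!$.
\end{lemma}
\begin{proof}
Every $(k+1)\times(k+1)$ minor vanishes. So the modulus of its diagonal term is at most the sum of the moduli of its other terms.
\end{proof}

\begin{lemma}
Suppose that $\rho(x,x)=0$, $\rho(x,y)\le C\rho(y,x)$ and $\rho(x,z)\le C(\rho(x,y)+\rho(y,z))$. Then $\rho$ has order $1$, with $\Lambda$ depending only on $C$. In particular, $D_\phi$ has order $1$ on any domain where $\sqrt{D_\phi}$ is $\mu$-defective.
\end{lemma}
\begin{proof}
On six points, $\rho$ is within a constant factor of its symmetrized shortest path distance. This distance embeds in the line with constant distortion~\cite{Mat90}. On the line, the matrix $x-y$ has rank two. Finally, $\mu$-defectiveness means $|\rho(a,q)-\rho(b,q)|\le\mu\rho(b,a)$, which implies both inequalities.
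\end{proof}

The following normal form says that a violation of~\eqref{eq:order} is an approximate identity matrix.

\begin{lemma}\label{lem:normal}
Let $0<\eta<1$. If~\eqref{eq:order} fails for $\Lambda=\eta^{-(s+2)}$, then the rows and columns of the offending matrix can be scaled so that its diagonal entries are $1$ and all other entries are at most $\eta$.
\end{lemma}
\begin{proof}
The diagonal is positive, so scale it to $1$ and call the result $A$. Give the arc $i\to j$, for $i\ne j$, the weight $A_{ij}/\eta$. The product of the weights along any simple cycle is at most $1$. Let $w_i\ge1$ be the largest product along a simple path, possibly empty, that starts at $i$. Then $(A_{ij}/\eta)w_j\le w_i$, so $A_{ij}w_j/w_i$ is the required scaling.
\end{proof}

\begin{corollary}\label{cor:sums}
A kernel of order $s$ keeps its order, with a larger constant, if we add all nonnegative combinations of $m+1$ queries to $Y$.
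\end{corollary}
\begin{proof}
Put a violation in normal form. In each column, keep a summand that contributes at least $1/(m+1)$ to the diagonal entry. Then~\eqref{eq:order} gives $(m+1)^{-(s+2)}\le\Lambda\eta$, which is false for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:cone}
If a cone $\cK$ has a $\nu$-barrier, then the inner product on $\cK\times\cK^*$ has order $\lfloor\nu\rfloor-1$, with $\Lambda$ depending only on $\nu$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{Covering Bounds}\label{sec:cover}

In this section $R\subset\R^m$ is finite, and all functions are positive on $R$. We use the fact that a finite set of vectors contains a basis of its span in which every member has coordinates in $[-1,1]$. By Cramer's rule, a basis of maximum volume has this property. We call it a \emph{maximal basis}.

\subsection{Similarity and boxes}

\begin{defn}[Similarity]
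Functions $f$ and $g$ are \emph{$K$-similar} on $R$ if the values of $f/g$ on $R$ lie in $K$ intervals of the form $[t,2t]$.
\end{defn}

This relation is symmetric. If $f,g$ are $K$-similar and $g,g'$ are $K'$-similar, then $f,g'$ are $2KK'$-similar.

\begin{defn}[Box]
The \emph{box} with axis $u$ and sides $d_1,\dots,d_j\in\R^m$, where $j\le m$, is the set of vectors $x=a(u+\sum_ic_id_i)$ with $a>0$ and $|c_i|\le1$. A linear function $f$ is \emph{flat} on the box if $\sum_i|f(d_i)|\le\eps f(u)$.
\end{defn}

Flatness can be tested in constant time. For each $x$ in a box we fix one representation, and call $a=a(x)$ its \emph{weight}. If $f$ is flat on the box, then
\begin{equation}\label{eq:flat}
(1-\eps)f(u)\,a(x)\le f(x)\le(1+\eps)f(u)\,a(x).
\end{equation}
A point $x\in R$ lies in the \emph{trivial box} with axis $x$ and no sides, on which all our functions are flat.

\begin{lemma}\label{lem:boxes}
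For every $K$ there is a constant $h(K)$ with the following property. For every positive function $g$ on $R$, there are $h(K)$ boxes covering $R$ such that every linear $f$ that is $K$-similar to $g$ is flat on all of them.
\end{lemma}
\begin{proof}
Write $\bar x=x/g(x)$, so that $f(\bar x)=f(x)/g(x)$. We show by induction on $K$ that $R$ can be split into a bounded number of groups, independently of $f$, such that
\begin{equation}\label{eq:group}
|f(\bar x)-f(\bar x')|\le(\eps/m)f(\bar x')\qquad\text{for $x,x'$ in one group.}
\end{equation}
Let $\theta=\eps/(4m)$. Write the vectors $\bar x$ in a maximal basis, and split them by a grid of side $\theta/m$. If $H=\max_Rf(\bar x)$, then $f(\bar x)$ varies by at most $\theta H$ within a grid cell.

One of the $K$ intervals contains $H$. If a cell has a value in this interval, then all its values are at least $(1/2-\theta)H\ge H/4$, and~\eqref{eq:group} holds in the whole cell. Otherwise $K>1$, and $f$ is $(K-1)$-similar to $g$ on the cell. So it suffices to refine every cell by the partition for $K-1$.

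For each group, take one member $\bar x'$ as the axis, and a maximal basis of the differences $\bar x-\bar x'$ as the sides. This box contains the group, and $f$ is flat on it by~\eqref{eq:group}.
\end{proof}

The next lemma goes in the other direction. Its similarity constant does not depend on the number of boxes, which will stop errors from accumulating. Put $K_0=m\lceil\log_2(4m^2)\rceil$. A \emph{cluster} on $R$ is a family of functions that are pairwise $K_0$-similar on $R$.

\begin{lemma}\label{lem:reset}
Let $h$ boxes cover $R$. The linear functions that are positive on $R$ and flat on all these boxes can be split into at most $(2h+1)^{m+m^2}$ clusters on $R$.
\end{lemma}
\begin{proof}
Discard the boxes that miss $R$, and let $u_1,u_2,\dots$ be the remaining axes. Then $f(u_l)>0$ for every $f$ in question. Let $J$ index a maximal basis of the vectors $u_l/f(u_l)$, and write $u_l=\sum_{i\in J}c_{li}u_i$. The coefficients $c_{li}$ depend only on $J$. By maximality, $|c_{li}|f(u_i)\le f(u_l)$. Since $f(u_l)=\sum_ic_{li}f(u_i)$, we get
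\[
f(u_l)/m\ \le\ \max_{i\in J}|c_{li}|f(u_i)\ \le\ f(u_l).
\]
Let $i(l)$ be the first index that attains the maximum, and classify $f$ by $J$ and the map $l\mapsto i(l)$. Given $J$, this map is determined by the position of each ratio $f(u_i)/f(u_{i'})$ among at most $h$ fixed numbers. This gives the bound on the number of classes.

Let $f,g$ be in one class, and let $x\in R$ lie in box $l$. By~\eqref{eq:flat}, $f(x)/g(x)$ is within a factor $2$ of $f(u_l)/g(u_l)$. This in turn is within a factor $m$ of $f(u_{i(l)})/g(u_{i(l)})$. So $f/g$ takes its values in $m$ intervals of ratio $4m^2$.
\end{proof}

\begin{corollary}\label{cor:reset}
The linear functions that are $K$-similar on $R$ to one fixed function can be split into $C(K)$ clusters, where $C(K)$ does not depend on $R$.
\end{corollary}

For fixed $h$, the complements of unions of $h$ boxes are semialgebraic sets of bounded complexity, so they have bounded VC dimension. The $\eps$-net theorem~\cite{HW} therefore gives the following.

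\begin{lemma}\label{lem:net}
Fix $h$. For $r\ge2$, every finite weighted set has a nonempty subset of size $O(r\log r)$ such that any $h$ boxes covering the subset cover all but a $1/r$ fraction of the weight.
\end{lemma}

\subsection{Walls}

Let $F$ be a family of linear functions that has order $s\ge1$ on $R$, with constant $\Lambda$. Put $\eta=2^{-(s+2)}/\Lambda$.

\begin{defn}[Wall]
Let $R'\subset R$ and $p\in R$. The \emph{wall} of $p$ over $R'$ consists of all sums $g+g'$ in which $g$ and $g'$ are positive multiples of members of $F$, and
\[
g(p)=g'(p),\qquad g(x)/g'(x)\notin[\eta,1/\eta]\quad\text{for every }x\in R'.
\]
\end{defn}

\begin{lemma}\label{lem:wall}
Every wall over $R'$ has order $s-1$ on $R'$, with constant $\eta^{-(s+1)}$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:normal} there are points $x_0,\dots,x_s\in R'$ and members $z_j=g_j+g_j'$ of the wall such that, after scaling, $z_j(x_j)=1$ and $z_j(x_i)\le\eta$ for $i\ne j$. Name the summands so that $g_j(x_j)\ge1/2$. The definition of a wall then forces $g'_j(x_j)\le\eta$. Thus $g'_j$ is at most $\eta$ at \emph{all} the points $x_i$.

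Choose $l$ to maximize $g_l(p)$, and scale $p$ so that $g_l(p)=g'_l(p)=1$. Consider the matrix with rows $x_0,\dots,x_s,p$ and columns $g_0,\dots,g_s,g'_l$. All its entries are at most $1$, and its diagonal product is at least $2^{-(s+1)}$. Every other permutation uses an off-diagonal entry in one of the rows $x_i$, so its product is at most $\eta$. Inequality~\eqref{eq:order} for $F$ gives $2^{-(s+1)}\le\Lambda\eta=2^{-(s+2)}$, a contradiction.
\end{proof}

\subsection{Counting clusters}

\begin{theorem}[Covering]\label{thm:cover}
A family of linear functions that are positive and have order $s$ on a set of $t\ge2$ points can be split into $O(t^s\log^{O(1)}t)$ clusters.
\end{theorem}
\begin{proof}
We use induction on $s$, for all $\Lambda$ simultaneously. If $s=0$, then~\eqref{eq:order} says that the ratio of two members varies by a factor of at most $\Lambda$, and Corollary~\ref{cor:reset} applies.

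Let $s\ge1$. Let $N(t)$ be the largest number of clusters needed for a family of order $s$ and constant $\Lambda$ on at most $t$ points. It is finite, by Lemma~\ref{lem:reset} with trivial boxes. Define the constants
\[
K_1=K_0\bigl(1+2\lceil\log_2(1/\eta)\rceil\bigr),\qquad C_1=C(K_1),\qquad h=h(4K_0^3).
\]
Let $F$ be such a family on a set $R$, where $t=|R|$ is large. By Lemma~\ref{lem:net} there is a set $R'\subset R$ of size at most $t/(2C_1)$ such that any $h$ boxes covering $R'$ miss only $O(\log t)$ points of $R$.

Split $F$ into at most $N(t/(2C_1))$ clusters on $R'$, and choose a representative $g$ in each. Call a cluster \emph{quiet} if, for every member $f$, each value of $f/g$ on $R$ is within a factor $1/\eta$ of a value of $f/g$ on $R'$. Call it \emph{active} otherwise.

\emph{Quiet clusters.} Every member of a quiet cluster is $K_1$-similar to $g$ on all of $R$. By Corollary~\ref{cor:reset}, the cluster splits into $C_1$ clusters on $R$.

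\emph{Active clusters.} An active cluster has a member $f$ and a point $p\in R$ such that $\lambda=f(p)/g(p)$ differs by a factor of more than $1/\eta$ from every value of $f/g$ on $R'$. Then $z=f+\lambda g$ lies on the wall of $p$ over $R'$. Since $z/g=f/g+\lambda$, the function $z$ is $K_0$-similar to $g$ on $R'$.

By Lemma~\ref{lem:wall} and induction, the $t$ walls split into $O(t\cdot t^{s-1}\log^{O(1)}t)$ clusters on $R'$ in total. Choose a representative $z^*$ in each. Every member of an active cluster is linked to some $z^*$ through $g$ and $z$, by three $K_0$-similarities on $R'$. It is therefore $4K_0^3$-similar to $z^*$ on $R'$.

Fix $z^*$. Lemma~\ref{lem:boxes} gives $h$ boxes that cover $R'$ and on which all functions linked to $z^*$ are flat. Adding $O(\log t)$ trivial boxes gives a cover of $R$. By Lemma~\ref{lem:reset}, these functions split into $O(\log^{O(1)}t)$ clusters on $R$.

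Adding the two counts, we obtain
\[
N(t)\le C_1\,N\bigl(t/(2C_1)\bigr)+O(t^s\log^{O(1)}t).
\]
Since $C_1(2C_1)^{-s}\le1/2$, this solves to $N(t)=O(t^s\log^{O(1)}t)$.
\end{proof}

When $X$ and $Y$ are convex cones, the least order is exactly the exponent of this covering problem. Suppose that order $s-1$ fails for every constant. Lemma~\ref{lem:normal} gives $x_0,\dots,x_s$ and $y_0,\dots,y_s$ whose matrix is arbitrarily close to the identity. Take the $st$ points $x_0+16^jx_i$ and the $t^s$ queries $y_0+\sum_{i\ge1}16^{-j_i}y_i$, where $1\le j,j_i\le t$. The inner products approach $1+16^{j-j_i}$. Two queries with $|j_i-j_i'|\ge K_0$ for some $i$ are then not $K_0$-similar, so $\Omega(t^s)$ clusters are needed.

\section{Computing Cuttings and Partitions}

Fix a kernel of order $s\ge1$ whose values are all positive. We deal with zeros in Section~\ref{sec:main}.

\begin{lemma}[Cutting]\label{lem:cut}
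Let $A\subset X$ be a finite weighted set and let $r\ge2$. There are $O(r^s\log^{O(1)}r)$ \emph{cells}, each a list of $O(1)$ boxes that cover all but a $1/r$ fraction of the weight, such that every query is flat on all boxes of some cell.
\end{lemma}
\begin{proof}
Let $R\subset A$ be given by Lemma~\ref{lem:net} for $h=h(K_0)$. Split the queries into clusters on $R$ by Theorem~\ref{thm:cover}. For each cluster, apply Lemma~\ref{lem:boxes} to $R$, taking $g$ to be a member of the cluster.
\end{proof}

Suppose that a set is stored with several covers by boxes. A query \emph{resolves} the set if it is flat on all boxes of one of these covers.

\begin{lemma}[Partition]\label{lem:part}
Let $r\ge2$ and $r^s\le|A|\le n$. For some $L=O(\log^{O(1)}n)$, the set $A$ can be split into at most $Lr^s$ parts of size at most $2|A|/r^s$, each stored with $O(1)$ covers by $O(1)$ boxes, so that every query resolves all but $Lr^{s-1}$ parts.
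\end{lemma}
\begin{proof}
Split the queries into clusters on $A$, and let $T$ contain one query from each cluster. Then $|T|=n^{O(1)}$. Give each member of $T$ weight $1$. We remove parts from $A$ in rounds.

In each round, apply Lemma~\ref{lem:cut} to the weighted set $T$, with points and queries exchanged. Let $N=O(r^s\log^{O(1)}r)$, with $N\ge r^s$, bound the number of cells. If $n'$ points remain, then some $\lceil n'/N\rceil$ of them are flat on all boxes of the same cell. These points form the next part $A'$. Double the weight of every $z\in T$ that this cell does not cover.

Suppose that $z\in T$ lies in a box of the cell, with axis $u$. By~\eqref{eq:flat}, the function $x\mapsto\ip xu$ is positive and $1$-similar to $z$ on $A'$. Every query in the cluster of $z$ is therefore $2K_0$-similar to this function on $A'$. For each of the $O(1)$ such axes $u$, store the cover of $A'$ given by Lemma~\ref{lem:boxes}. A query can now fail to resolve $A'$ only if the weight of its representative was doubled in this round.

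There are at most $J=N\ln n+1$ rounds, and each multiplies the total weight by at most $1+1/r$. So no weight is doubled more than $\log_2|T|+2J/r$ times.
\end{proof}

\section{Computing a $1+\eps$ Approximation}\label{sec:main}

Our structure approximates the distances from the query to all points at once. For a parameter $b\ge1$, put
\[
S_b(n)=n\min(n,b)^{s-1},\qquad Q_b(n)=\max(1,n/b)^{1-1/s}.
\]

\begin{defn}[Exponent]\label{def:exp}
A function $M\ge0$ has \emph{exponent $s$} if for all $\eps,\delta>0$, all $b\ge1$ and all $n$-point sets $P$ there is a data structure with the following properties.
\begin{enumerate}
\item It stores \emph{canonical sets} $A\subset P$, each with weights $a:A\to[0,\infty)$. Both the space and the sum of $S_b(|A|)$ over these sets are $O(n^\delta S_b(n))$.
\item Given a query $y$, it returns pointers to canonical sets that partition $P$. For each it also returns a number $\beta\ge0$ such that
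\[
(1-\eps)\beta a(x)\le M(x,y)\le(1+\eps)\beta a(x)\qquad\text{for all }x\in A.
\]
Both the time and the sum of $Q_b(|A|)$ over the returned sets are $O(n^\delta Q_b(n))$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:main}
Every kernel of order $s\ge1$ has exponent $s$.
\end{theorem}
\begin{proof}
Assume first that the kernel is positive. Let $r=\max(4,\lceil n^\gamma\rceil)$ for a small constant $\gamma>0$, and let $L=O(\log^{O(1)}n)$ absorb the logarithms in Lemmas~\ref{lem:cut} and~\ref{lem:part}. We build a tree whose root holds $P$. A node that holds a nonempty set $A$ is of one of two kinds.

If $|A|>br^s$, it is a \emph{partition node}. Its children hold the parts given by Lemma~\ref{lem:part}. For each part that it resolves, a query uses a cover on which it is flat. It recurses into the other parts.

If $|A|\le br^s$, it is a \emph{cutting node}. We apply Lemma~\ref{lem:cut} with unit weights. Each cell has a child that holds the uncovered points, if there are any. A query finds a cell on whose boxes it is flat, uses these boxes, and recurses into that one child.

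In each cover or cell we assign every covered point to one box. The points assigned to a box form a canonical set. By~\eqref{eq:flat}, a query $f$ that uses the box may return this set with $\beta=f(u)$. Sizes drop by a factor of at least $\sqrt r$ from parent to child, so the depth is $O(1/\gamma)$.

\emph{Space.} The partition nodes at any one depth hold disjoint sets, so they contribute at most $S_b(n)$ to $\sum S_b(|A|)$. The topmost cutting nodes also hold disjoint sets, and for them
\[
\sum|A|^s\le n\min(n,br^s)^{s-1}\le r^{s^2}S_b(n).
\]
The children $A'$ of a cutting node satisfy $\sum|A'|^s\le L|A|^s$. As $S_b(t)\le t^s$, the sum of $S_b(|A|)$ over all nodes is at most $L^{O(1/\gamma)}r^{s^2}S_b(n)$. A node stores $O(Lr^s)$ boxes and subsets of its own set, which costs one more factor $O(Lr^s)$.

\emph{Time.} At a partition node, a query visits at most $Lr^{s-1}$ children $A'$. Since $|A|>br^s$, each has $Q_b(|A'|)\le2r^{1-s}Q_b(|A|)$. At a cutting node it visits at most one child. So the sum of $Q_b(|A|)$ over the visited nodes is at most $(2L)^{O(1/\gamma)}Q_b(n)$. At each of them the query spends time $O(Lr^s)$ and returns $O(Lr^s)$ subsets of $A$. Both bounds now follow by taking $\gamma$ small enough.

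\emph{Zeros.} Let $z_0$ be the sum of a basis of $\operatorname{span}Y$ chosen from $Y$. At points where $z_0$ vanishes, all queries vanish, and we store these points as one canonical set. On the other points, the queries $f+\tau z_0$ with $f\in Y$ and $\tau>0$ are positive. They have order $s$ by Corollary~\ref{cor:sums}, and we build the tree for them.

The tree has finitely many boxes. So, along some sequence $\tau\to0$, the set of boxes on which $f+\tau z_0$ is flat does not change. Flatness is a closed condition, and hence $f$ is flat on all these boxes. Thus $f$ finds a cell at every cutting node, and resolves all but $Lr^{s-1}$ parts at every partition node. The analysis used nothing else about the query.
\end{proof}

\begin{corollary}\label{cor:ann}
A function of exponent $s$ admits $(1+\eps)$-ANN search with the bounds~\eqref{eq:tradeoff}. It also admits $(1+\eps)$-approximate range reporting with these bounds, plus constant time per reported point. A kernel of order $s\ge1$ admits $(1+\eps)$-ANN search with space $O(n^{s+\delta})$ and query time $O(\log n)$.
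\end{corollary}
\begin{proof}
Choose $b\le n$ with $S=nb^{s-1}$, and keep each canonical set sorted by weight. For ANN search, compare $\beta a(x)$ over the first points of the returned sets. For reporting, output the prefix of each set on which $(1-\eps)\beta a(x)\le\rho$. The error factor is $(1+\eps)/(1-\eps)$, and we rescale $\eps$.

For the last claim, use only cutting nodes and let $r$ be a large constant. A node of size $n$ takes space $O(n)$, and has at most $r^{s+\delta}$ children of size at most $n/r$. A query follows a single path.
\end{proof}

\paragraph{Preprocessing.}
The construction needs some access to $Y$. Suppose that we can find a query $f+\tau z_0$ satisfying a given system of linear inequalities, or determine that there is none. For a fixed semialgebraic $Y$ this takes polynomial time. Apply the proof of Lemma~\ref{lem:reset} to $P$ with trivial boxes. It describes $n^{O(1)}$ classes by linear inequalities, and we take one query from each nonempty class. Every query is then $K_0$-similar on $P$ to a member of this finite family. We run the construction on that family, using a larger constant $K$ when we invoke Lemma~\ref{lem:boxes} in Lemmas~\ref{lem:cut} and~\ref{lem:part}. All steps take polynomial time.

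\section{Matrix and Barrier Divergences}

Structures of exponent $s$ can be \emph{nested}. If we attach a second structure, with the same $b$ and uniform constants, to every canonical set of the first, then the sums in Definition~\ref{def:exp} show that the bounds persist with $2\delta$ in place of $\delta$. We may also attach a balanced search tree on a real key. It splits a set at a query threshold into $O(\log n)$ stored subsets, at the cost of a factor $O(\log n)$.

\begin{lemma}\label{lem:closure}
Products, positive powers and sums of functions of exponent $s$ have exponent $s$. So does every kernel that is within a constant factor of such a function.
\end{lemma}
\begin{proof}
Powers are immediate. Nesting the structures for $M_1$ and $M_2$ gives sets on which $M_1\approx\beta_1a_1$ and $M_2\approx\beta_2a_2$, and this handles the product. The function $\beta_1a_1(x)+\beta_2a_2(x)$ is a kernel of dimension two with query $(\beta_1,\beta_2)$. It has order $1$ by Lemma~\ref{lem:rank}, so one more level handles the sum.

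For the last claim, consider a returned set. The kernel vanishes where $\beta a(x)=0$, and is $O(1)$-similar to $a$ elsewhere. We separate the points of weight zero and refine the rest by Lemma~\ref{lem:boxes}.
\end{proof}

\begin{theorem}\label{thm:spectral}
Every spectral divergence on $k\times k$ real symmetric or Hermitian matrices has exponent $\max(1,k-1)$, with constants independent of $\psi$. The Kullback--Leibler divergence between Gaussians in $\R^k$ has exponent $k$.
\end{theorem}
\begin{proof}
By~\eqref{eq:spectral} and Lemma~\ref{lem:closure}, it suffices to treat the two kinds of factors. The function $|\ip uv|^2=\operatorname{tr}(uu^*vv^*)$ is a kernel of dimension $k^2$. It has order $k-1$ by Lemma~\ref{lem:rank}, so Theorem~\ref{thm:main} applies.

For $D_\psi(\xi,\zeta)$, use a search tree to split the data at the query value $\zeta$. Each resulting subset has an extreme value $\omega$ that lies between $\zeta$ and all its values $\xi$. Then
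\[
D_\psi(\xi,\zeta)=D_\psi(\xi,\omega)+D_\psi(\omega,\zeta)+|\omega-\xi|\,|\psi'(\zeta)-\psi'(\omega)|.
\]
Each term has the form $\beta a(\xi)$ with $\beta,a\ge0$, so Lemma~\ref{lem:closure} applies again.

Finally, map the Gaussian $N(v,\Sigma)$ to the $(k+1)\times(k+1)$ matrix $\bigl(\begin{smallmatrix}\Sigma+vv^\top&v\\v^\top&1\end{smallmatrix}\bigr)$. The Kullback--Leibler divergence of two Gaussians is half the LogDet divergence of their images.
\end{proof}

\begin{theorem}\label{thm:barrier}
If $\phi$ is a $\nu$-barrier with $\nu\ge2$, then $D_\phi$ has exponent $\lfloor\nu\rfloor-1$.
\end{theorem}
\begin{proof}
Put $T=\ip{-\nabla\phi(q)}p$ and $G=\phi(p)-\phi(q)$, so that $D_\phi+\nu=T+G$. Since
\[
0\le D_\phi(p/2,q)=T/2+G+\nu\ln2-\nu,
\]
we have $G\ge-T/2$. Hence $D_\phi+\nu$ is within a factor $3$ of $T+|G|$. The kernel $T$ has order $s=\lfloor\nu\rfloor-1$ by Lemma~\ref{lem:cone}, and the kernel $G^2$ has order $1$ by Lemma~\ref{lem:rank}. So the kernel $D_\phi+\nu$ has exponent $s$ by Lemma~\ref{lem:closure}.

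Use a search tree to split each set returned for $D_\phi+\nu$ at the threshold $\beta a(p)=3\nu$. Above the threshold we have $D_\phi\ge\nu$, so $D_\phi$ is within a constant factor of $\beta a$. On a subset below the threshold we have $D_\phi\le3\nu$. Fix a point $p_0$ of that subset. By Lemma~\ref{lem:local}, $D_\phi(p,q)$ is then within a constant factor of $(p-q)^\top\nabla^2\phi(p_0)(p-q)$. This is a squared Euclidean distance, and so a kernel of order $1$. In both cases Lemma~\ref{lem:closure} supplies the final level of the structure.
\end{proof}

\section{Lower Bounds}

A \emph{pointer machine} structure is a directed graph of outdegree at most two, with a source. Each node holds at most one data point, and the space is the number of nodes. A query explores the graph from the source, and must reach a node holding each point that it reports. We charge only for the explored nodes.

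\begin{theorem}\label{thm:lower}
Fix $s\ge2$, $c\ge1$ and $\delta>0$. Let $D$ be the LogDet or von Neumann divergence on real $(s+1)\times(s+1)$ matrices, or the Kullback--Leibler divergence on Gaussians in $\R^s$. A pointer machine structure that answers $c$-approximate range reporting queries in time $O(Q+\text{output size})$, where $Q\ge1$, needs space $\Omega(n^{-\delta}(n/Q)^s)$ in the worst case.
\end{theorem}

We first show that these divergences can describe thin slabs. For $x\in[0,1]^s$, write $\tilde x=(1,x)$. Let $Y_0\subset\R^{s+1}$ be given by $y_0\in[-3/4,-1/2]$, $y_s\in[1,2]$, and $|y_i|\le1/(8s)$ for $0<i<s$. The \emph{$w$-slab} of $y\in Y_0$ is the set of $x\in[0,1]^s$ with $|\ip{\tilde x}y|\le w$. Its volume is at most $2w$, and is at least $w$ when $w\le1/8$.

\begin{lemma}\label{lem:slab}
For every small $w>0$ there are data objects $p_x$, queries $q_y$ and a number $\rho>0$ such that $D(p_x,q_y)$ is within a constant factor, independent of $w$, of $\rho\,(1+\ip{\tilde x}y^2/w^2)$.
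\end{lemma}
\begin{proof}
Let $u=\tilde x/\|\tilde x\|$ and $v=y/\|y\|$. For matrices, take $p_x=I+(\xi-1)uu^\top$ and $q_y=I+(\zeta-1)vv^\top$. By~\eqref{eq:spectral},
\begin{equation}\label{eq:encode}
D(p_x,q_y)=\rho\,(1+\Gamma\ip uv^2),\qquad \rho=D_\psi(\xi,1)+D_\psi(1,\zeta),\qquad\Gamma=\frac{D_\psi(\xi,\zeta)}\rho-1.
\end{equation}
Take $\zeta=1/\xi$ for LogDet and $\zeta=e^{-\xi}$ for von Neumann. As $\xi\to\infty$ we have $D_\psi(\xi,\zeta)\sim\xi^2$ and $\rho=O(\xi\ln\xi)$. By continuity we can arrange that $\Gamma=w^{-2}$.

For Gaussians, let $e$ be a unit normal of the hyperplane $\ip{\tilde x}y=0$, and let $o$ be a point of this hyperplane in the cube. Take $p_x=N(x,\sigma^2I)$ and $q_y=N(o,I-(1-\sigma^2)ee^\top)$. Then
\[
2D(p_x,q_y)=(s-1)\ln(1/\sigma^2)+\ip{x-o}e^2/\sigma^2+O(1),
\]
and we choose a small $\sigma$ with $\sigma^2\ln(1/\sigma^2)=w^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
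Space $n$ is always necessary, so assume that $Q\le n^{1-1/s}$. Let $t$ be the maximum of $Q$ and a large constant, and let $w=t/n$. By Lemma~\ref{lem:slab}, a query $q_y$ with a suitable radius must report the $w$-slab of $y$, and may report only points of its $O(w)$-slab.

Choose $n$ independent uniform points of $[0,1]^s$. Call $y$ \emph{good} if its $w$-slab has at least $t/2$ points and its $O(w)$-slab has $O(t)$ points. By the inequalities of Chebyshev and Markov, each $y$ is good with probability at least $0.9$. So with probability at least $0.8$, at least half of $Y_0$ is good.

Put $V=n^{-1-\delta}$, and fix an integer $h>(s+1)(1+1/\delta)$. We claim that, with probability $1-o(1)$, any $h$ of the points include $s+1$ with $|\det(\tilde x_0,\dots,\tilde x_s)|\ge V$. Suppose that some $h$ points do not, and take the $s+1$ among them whose determinant is largest in absolute value. The others then lie in a parallelepiped of volume at most $2^sV$ determined by these $s+1$. So the failure probability is at most $n^h(2^sV)^{h-s-1}=o(1)$. Fix a point set with both properties, and a structure for it with $S$ nodes.

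A good query explores a tree with $O(t)$ nodes, of which $t/2$ hold distinct points of its $w$-slab. Split these nodes into consecutive groups of $h$ along an Euler tour of the tree. At least half of the groups occupy a stretch of the tour of length $O(1)$. So there are $\Omega(t)$ groups, each of which can be reached from a single node in $O(1)$ steps. The whole graph has only $O(S)$ sets of $h$ nodes with this property.

A fixed group of $h$ distinct points contains $s+1$ points with determinant at least $V$. It therefore lies in the $w$-slab of $y$ only for a set of $y$ of volume at most $(2w)^{s+1}/V$. Integrating over the good $y$ gives $t=O(Sw^{s+1}n^{1+\delta})$. Since $t=wn$, we get $S=\Omega(n^{-\delta}w^{-s})$.
\end{proof}

\paragraph{A single neighbor.}
Apply~\eqref{eq:encode} to unit vectors $u,v\in\R^k$ that are proportional to integer vectors with entries in $[-U,U]$. Then $\ip uv^2$ is either $0$ or at least $(kU^2)^{-2}$. With $\Gamma>c(kU^2)^2$, one $c$-approximate nearest neighbor query decides whether a query hyperplane in $\R^{k-1}$ contains a data point. For LogDet the matrices can be taken rational, with $O(\log U)$ bits per entry. So for $k=3$, preprocessing time $O(n^{4/3-\delta})$ together with query time $O(n^{1/3-\delta})$ would improve by a polynomial factor, for integer inputs, on the $O(n^{4/3})$ bound for Hopcroft's problem~\cite{CZ}.

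\section{Further Work}

The order determines the covering exponent of every convex cone, but it gives only an upper bound on the search exponent. Taking sums can raise the order without raising the exponent. For a completely arbitrary $\phi$, Lemma~\ref{lem:rank} gives order $d+1$, and exact search does better. Is there an invariant that accounts for both effects? It would also be useful to reduce the hidden constants, which grow quickly with the dimension and with $1/\eps$, and to prove an unconditional version of Theorem~\ref{thm:lower} for a single neighbor.

\appendix
\section{Proofs for Barriers}\label{app}

Let $\phi$ be a $\nu$-barrier on $\cK$. For $x\in\operatorname{int}\cK$, write $x^*=-\nabla\phi(x)$ and $\|v\|_x^2=v^\top\nabla^2\phi(x)v$. We use three standard facts~\cite[Chapter 2]{NN}.
\begin{enumerate}
\item[(B1)] $\phi(tx)=\phi(x)-\nu\ln t$, $x^*\in\cK^*$, and $\ip{x^*}x=\nu$.
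\item[(B2)] If $\|v\|_x<1$, then $x+v\in\operatorname{int}\cK$.
\item[(B3)] If $v\in\cK$, then $\|v\|_x\le\ip{x^*}v$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Let $k=\lfloor\nu\rfloor+1$, and choose $0<\eta<1$ with $k/(1+k\eta)>\nu$. Suppose that the claim fails for $\Lambda=\eta^{-k}$. By Lemma~\ref{lem:normal} there are $p_1,\dots,p_k\in\cK$ and $y_1,\dots,y_k\in\cK^*$ with $\ip{p_i}{y_i}=1$ and $\ip{p_i}{y_j}\le\eta$ for $i\ne j$.

Let $x=e+\sum_ip_i$, where $e\in\operatorname{int}\cK$ is so small that $\ip x{y_i}\le1+k\eta$ for all $i$. The inner product of $x-(1+k\eta)p_i$ with $y_i$ is not positive, so this point is not in $\operatorname{int}\cK$. By (B2), $\|p_i\|_x\ge1/(1+k\eta)$. Now (B1) and (B3) give
\[
\nu=\ip{x^*}x\ge\sum_i\ip{x^*}{p_i}\ge\frac k{1+k\eta},
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
If $D_\phi(p,q)\le3\nu$ and $D_\phi(p_0,q)\le3\nu$, then $D_\phi(p,q)$ and $\|p-q\|_{p_0}^2$ agree up to a factor that depends only on $\nu$.
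\end{lemma}
\begin{proof}
Write $x\preceq x'$ for $x'-x\in\cK$. In the notation of Theorem~\ref{thm:barrier}, the bound $G\ge-T/2$ gives $T\le2(D_\phi+\nu)\le8\nu$. By (B3) we have $\|p\|_q\le8\nu$, and so $p\preceq8\nu q$ by (B2).

For the reverse comparison, put $x_t=q+t(p-q)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
D_\phi(p,q)=\int_0^1(1-t)\,\|p-q\|_{x_t}^2\,dt.
\end{equation}
Let $\lambda$ be the largest number with $\lambda q\preceq p$. If $\lambda<1$, then $x_t$ reaches the boundary of $\cK$ at $t_0=1/(1-\lambda)$. By (B2), $\|p-q\|_{x_t}\ge1/(t_0-t)$, and integrating gives $D_\phi(p,q)\ge\ln(1/\lambda)-1$. Hence $\lambda\ge e^{-3\nu-1}$. The same bounds hold for $p_0$. So $p_0/C\preceq x_t\preceq Cp_0$ for all $t\in[0,1]$, where $C$ depends only on $\nu$.

Let $|v|_x=\inf\{a:-ax\preceq v\preceq ax\}$. By (B2), $|v|_x\le\|v\|_x$. Applying (B3) to $|v|_x\,x\pm v$ and using the triangle inequality gives $\|v\|_x\le\nu|v|_x$. Since $|v|_{x_t}$ and $|v|_{p_0}$ agree up to a factor $C$, the lemma follows from~\eqref{eq:taylor}.
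\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAFM} A.~Abdelkader, S.~Arya, G.~D. da Fonseca and D.~M. Mount. Approximate nearest neighbor searching with non-Euclidean and weighted distances. \emph{SODA}, 2019. arXiv:2306.15621.
\bibitem{AMV} A.~Abdullah, J.~Moeller and S.~Venkatasubramanian. Approximate Bregman near neighbors in sublinear time: Beyond the triangle inequality. \emph{SoCG}, 2012. arXiv:1108.0835.
\bibitem{AV} A.~Abdullah and S.~Venkatasubramanian. A directed isoperimetric inequality with application to Bregman near neighbor lower bounds. \emph{STOC}, 2015.
\bibitem{AM} P.~K. Agarwal and J.~Matou\v{s}ek. Ray shooting and parametric search. \emph{SIAM J. Comput.} 22, 1993.
\bibitem{BNN} J.-D. Boissonnat, F.~Nielsen and R.~Nock. Bregman Voronoi diagrams. \emph{Discrete Comput. Geom.} 44, 2010.
\bibitem{Cay} L.~Cayton. Fast nearest neighbor retrieval for Bregman divergences. \emph{ICML}, 2008.
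\bibitem{CZ} T.~M. Chan and D.~W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. \emph{SODA}, 2022.
\bibitem{CR} B.~Chazelle and B.~Rosenberg. Simplex range reporting on a pointer machine. \emph{Comput. Geom.} 5, 1996.
\bibitem{CW} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{Cla} K.~L. Clarkson. New applications of random sampling in computational geometry. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels. On the rank of a tropical matrix. arXiv:math/0312114, 2003.
\bibitem{Eri} J.~Erickson. Space-time tradeoffs for emptiness queries. \emph{SIAM J. Comput.} 29, 2000.
\bibitem{Fri} O.~Friedland. Variational sparsification, functional Helly theorems, and distance to the cube. arXiv:2610.36917, 2026.
\bibitem{HK} S.~Har-Peled and N.~Kumar. Approximating minimization diagrams and generalized proximity search. \emph{SIAM J. Comput.} 44, 2015.
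\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{KSD} B.~Kulis, M.~A. Sustik and I.~S. Dhillon. Low-rank kernel learning with Bregman matrix divergences. \emph{J. Mach. Learn. Res.} 10, 2009.
\bibitem{Mat90} J.~Matou\v{s}ek. Bi-Lipschitz embeddings into low-dimensional Euclidean spaces. \emph{Comment. Math. Univ. Carolin.} 31, 1990.
\bibitem{Mat92} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8, 1992.
\bibitem{MNSS} W.~Mulzer, H.~L. Nguyen, P.~Seiferth and Y.~Stein. Approximate $k$-flat nearest neighbor search. \emph{STOC}, 2015.
\bibitem{NN} Yu.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{PW} T.~Pham and H.~Wagner. Fast Kd-trees for the Kullback--Leibler divergence and other decomposable Bregman divergences. arXiv:2502.13425, 2025.
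\bibitem{Spe} D.~E. Speyer. Tropical linear spaces. \emph{SIAM J. Discrete Math.} 22, 2008.
\end{thebibliography}
\end{document}
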